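\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Conv}{\operatorname{Conv}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\GG}{\mathbb G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\git}{\mathbin{/\!/}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{conj*}{Conjecture}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{remark}[theo]{Remark}
\newenvironment{preuve}[1][Proof]{\medbreak\noindent{\bf #1~---}}{\hfill$\square$\medbreak}

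\begin{document}

\begin{center}
{\LARGE Rationally connected complete intersections in non-split toric varieties over $C_1$ fields have a rational point\par}
\vspace{0.2cm}
(with extensions to Mori dream spaces and to reductive quotients)
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\tableofcontents

\section{Introduction}

\begin{defi}
A field $K$ is $C_1$ if every form of degree $d\geq1$ in more than $d$ variables over $K$ has a non-trivial zero in $K$.
\end{defi}

This condition on hypersurfaces is expected to control a much larger class of varieties.

\begin{conj*}[Koll\'ar, Lang, Manin]
If $K$ is $C_1$, then $Y(K)\neq\emptyset$ for every smooth proper separably rationally connected $K$-variety $Y$.
\end{conj*}

The known results are of two kinds.
\begin{itemize}
\item One may fix the field. The conjecture holds for finite fields \cite{Esn}, for function fields of curves over an algebraically closed field \cite{GHS,dJS}, and for Laurent series over such a field \cite[Th.~7.5]{CT11}. The recent preprint \cite{Wu} treats function fields of real curves without real points.
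\item One may restrict the variety and let the field vary. The conjecture holds for rational surfaces, by work of Manin and Colliot-Th\'el\`ene \cite{CT87}. Pieropan \cite{Pie} reduced it in characteristic zero to terminal Fano varieties. She also treated several classes, among them certain intersections of low degree in forms of products of weighted projective spaces.
\end{itemize}

Our starting point is a result of the second kind, the main theorem of Guilbot \cite{Gui}. It gives a rational point on a smooth separably rationally connected hypersurface of a simplicial projective toric variety $X$ under three hypotheses: (H1) $K$ has normic forms of every degree; (H2) the torus of $X$ is split; (H3) the torsion of $\Cl(X)$ has order prime to the characteristic.

Hypothesis (H2) is essential to that proof, which looks for points on torus-invariant subvarieties of Picard number at most one. For a non-split torus, there may be no such subvariety over $K$. In this article we go beyond split tori, first to arbitrary tori and then to reductive groups.

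For tori, every hypothesis on the $C_1$ field and on the complete toric variety can be dropped, and singularities are allowed.

\begin{theorem*}[\ref{main}]
Let $K$ be a $C_1$ field and $X$ a complete toric variety under an arbitrary $K$-torus. Let $Y\subseteq X$ be a complete intersection of hypersurfaces that are permuted by the Galois group. If $Y$ is geometrically irreducible and its smooth locus contains a very free rational curve over $\bar K$, then $Y(K)\neq\emptyset$.
\end{theorem*}

For smooth $Y$, the last hypothesis is separable rational connectedness. Since the Galois action is unrestricted, we can deduce a statement whose hypotheses, like those of the conjecture, concern only the geometry over $\bar K$.

\begin{theorem*}[\ref{cox}]
Let $K$ be a perfect $C_1$ field and $Z$ a normal projective $K$-variety such that the Cox ring of $Z_{\bar K}$ is a complete intersection. Let $Y$ be $Z$ or a hypersurface of $Z$. If $Y$ is geometrically irreducible and its smooth locus contains a very free rational curve over $\bar K$, then $Y(K)\neq\emptyset$.
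\end{theorem*}

In characteristic zero this covers hypersurfaces in all $K$-forms of normal projective rational varieties with a torus action of complexity one.

A toric complete intersection is a quotient by a diagonalizable group. For a non-abelian group we obtain rational points under a condition on the singularities of the space that is divided.

\begin{theorem*}[\ref{git}]
Let $K$ be a $C_1$ field of characteristic zero. Let a connected reductive group $G$ act on a $K$-variety $Z$, projective over an affine variety, with an ample linearization. Suppose that the unstable locus is nowhere dense, and that along it $Z$ is a local complete intersection with rational singularities. If $Z$ has a $K$-point, then it has a semistable one.
\end{theorem*}

In particular, every non-empty GIT quotient of a complete intersection cone with rational singularities has a rational point. We do not prove the conjecture in general. Remark~\ref{limit} says what is missing.

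\subsubsection*{Low weighted degree.}

All our points come from the theorem of Lang and Koll\'ar on weighted systems of low degree, \cite[Th.~4]{Lang} and \cite[IV.6.7]{Kol}, where (H1) is assumed. We need it without (H1). Knowing no published reference, we include a proof. It combines the substitutions of Lang and Nagata \cite{Lang,Nag} with products of anisotropic forms, a device used by Ax \cite{Ax}.

\subsubsection*{Low degree along a subtorus.}

In place of the low toric degree of \cite{Gui}, we ask that some point of the Newton polytope lie at lattice distance less than $1$ from each member of a Galois-stable set of supporting hyperplanes. For one polytope and a split torus, this comes from the theory of the Fine interior, and the associated projection appears in Batyrev's work \cite{Bat}. We show that under this condition solutions lift from a quotient torus. The lifting makes the coordinates of a solution non-zero step by step. Every choice is made in a convex set, so it can be made Galois-invariant. A single very free curve provides a whole chain of such quotients.

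\subsubsection*{Leaving the unstable locus.}

For reductive groups we use Kempf's optimal cocharacters \cite{Kem}, in the spirit of the stratification of Kirwan and Ness \cite{Kir,Ness}. Moving to a less unstable point amounts to solving a weighted system. Musta\c t\u a's theorem on jet schemes \cite{Mus} shows that this system has low degree.

\medskip
Section 2 fixes the setting and Section 3 treats weighted systems. Section 4 contains the lifting argument, and Section 5 relates it to rational connectedness. Sections 6 and 7 deal with Cox rings and with reductive quotients.

\section{Preliminaries}

\subsection{General setting}

Throughout, $K$ is a $C_1$ field, $K_s\subseteq\bar K$ are separable and algebraic closures, and $\Gamma=\operatorname{Gal}(K_s/K)$. All actions of $\Gamma$ are continuous. We use three standard facts.
\begin{itemize}
\item[(D)] A finite-dimensional $K_s$-vector space with a semilinear action of $\Gamma$ has a basis of fixed vectors. Applying this to stabilizers, we see that finitely many such spaces permuted semilinearly by $\Gamma$ have bases whose union is permuted by $\Gamma$.
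\item[(T)] $H^1(K,T)=0$ for every $K$-torus $T$. Indeed, $K'^*$ is cohomologically trivial for every finite Galois extension $K'/K$, and so is its tensor product with a lattice \cite[IX \S5, X \S7]{Ser}.
\item[(A)] A non-empty rational polyhedron that is stable under a finite group of rational linear maps contains a fixed rational point, obtained by averaging.
\end{itemize}

For a $K$-torus $T$, we write $M$ and $N$ for the lattices of characters and cocharacters of $T_{K_s}$. A \emph{complete toric variety} is a proper $K$-variety $X$ with an action of $T$ such that $X_{K_s}$ is a normal toric variety under $T_{K_s}$. By (T), its open orbit can be identified with $T$. Then $X_{K_s}$ is given by a $\Gamma$-stable fan $\Sigma$ in $N_\RR$. We use the notation $u_\rho$, $D_\rho$, $U_\sigma$ of \cite{CLS}, and write $O_\sigma$ for the orbit of $\sigma\in\Sigma$.

\subsection{Homogeneous coordinates and complete intersections}\label{coord}

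Let $S=K_s[x_\rho,\ \rho\in\Sigma(1)]$, graded by $\Cl(X_{K_s})$. The group $\Gamma$ acts on the coefficients and permutes the variables. Let $S_\sigma$ be obtained by inverting the $x_\rho$ with $\rho\notin\sigma(1)$. In any characteristic, $\cO(U_\sigma)$ is the part of degree zero of $S_\sigma$.

Let $J$ be a finite $\Gamma$-set and $(D_j)_{j\in J}$ effective Weil divisors on $X_{K_s}$ with $\gamma D_j=D_{\gamma j}$. Let $\beta_j$ be the class of $D_j$. By (D), there are equations $f_j\in S_{\beta_j}$ with $\gamma f_j=f_{\gamma j}$. The scheme $\bigcap_jD_j$ descends to a closed subscheme $Y\subseteq X$. Its ideal on $U_\sigma$ is spanned by the $hf_j$, where $h\in S_\sigma$ is a monomial of degree $-\beta_j$.

\begin{defi}\label{ci}
We call $Y$ a \emph{complete intersection} if the Koszul sequence
$$\bigoplus_{\{i,j\}\subseteq J,\ i\neq j}\cO(-D_i-D_j)\longrightarrow\bigoplus_{j\in J}\cO(-D_j)\longrightarrow\cO$$
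is exact in the middle.
\end{defi}

This includes the usual meanings of the term. It holds when the $f_j$ form a regular sequence, hence for every hypersurface. It also holds when the $D_j$ are $\QQ$-Cartier and $Y$ has pure codimension $|J|$. To see this, take a maximal cone $\sigma$ and grade $K_s[x_\rho,\ \rho\in\sigma(1)]$ by $\Cl(U_\sigma)$. The pieces of torsion degree form a normal semigroup ring, which is Cohen--Macaulay and finite over $\cO(U_\sigma)$. The dehomogenized $f_j$ lie in this ring and have an exact Koszul complex there. It remains to take the part of degree zero.

\subsection{Newton polytopes and toric zeros}

\begin{defi}
A \emph{support} on $T$ is a family $\cA=(A_j)_{j\in J}$ of non-empty finite subsets of $M_\QQ$, indexed by a finite $\Gamma$-set, such that $\gamma A_j=A_{\gamma j}$, and each $A_j$ lies in one coset of $M$ and has barycentre $0$.

A \emph{system} with support $\cA$ is a family $f_j=\sum_{\mu\in A_j}c_{j,\mu}\chi^\mu$ with $c_{j,\mu}\in K_s$, possibly zero, and $\gamma c_{j,\mu}=c_{\gamma j,\gamma\mu}$. The systems form a $K$-vector space $L(\cA)$.
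\end{defi}

The equation $f_j=0$ makes sense on $T_{K_s}$ after division by any $\chi^\mu$, $\mu\in A_j$. Put $P_j=\Conv(A_j)$ and $P=\sum_jP_j$. For $w\in N_\RR$, let $A_j^w$, $P_j^w$ and $P^w=\sum_jP_j^w$ be the subsets where $\langle\cdot,w\rangle$ is minimal. Let $f_j^w$ be the part of $f_j$ supported on $A_j^w$.

\begin{defi}
A \emph{toric zero} of $f\in L(\cA)$ is a pair $(w,x)\in N_\QQ^\Gamma\times T(K)$ with $f_j^w(x)=0$ for all $j$. The support $\cA$ is \emph{solvable} if every $f\in L(\cA)$ has a toric zero.
\end{defi}

Return to \ref{coord}, where we now allow any $f_j\in S_{\beta_j}$ with $\gamma f_j=f_{\gamma j}$. Let $\sigma\in\Sigma$ be $\Gamma$-stable. Then $O_\sigma$ is a $K$-torus with character lattice $M\cap\sigma^\perp$. Consider the monomials of degree $\beta_j$ that involve no $x_\rho$ with $\rho\in\sigma(1)$, and discard the $j$ for which there is none. After translation by their barycentres, the sets of exponents form a support $\cA_\sigma$ on $O_\sigma$. Setting $x_\rho=0$ for $\rho\in\sigma(1)$ gives a system $f_\sigma\in L(\cA_\sigma)$. By the description of the ideal of $Y$, its zero scheme is $Y\cap O_\sigma$.

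\begin{lem}\label{point}
If $f_\sigma$ has a toric zero, then $Y(K)\neq\emptyset$.
\end{lem}

\begin{preuve}
Let $(w,x)$ be a toric zero. We may take $w$ integral. Let $y=\lim_{t\to0}w(t)x\in X(K)$, and choose a chart $U_\tau$ containing $y$. A generator $hf_j$ of the ideal of $Y$ on $U_\tau$ either vanishes on $O_\sigma$ or restricts to $hf_{\sigma,j}$. In the second case, its characters are regular at $y$, so they pair non-negatively with $w$. Its value at $y$ is the sum of the values at $x$ of the terms that pair to zero with $w$. This sum is empty or equal to $(hf_{\sigma,j}^w)(x)=0$. Hence $y\in Y$.
\end{preuve}

\section{First results (Low weighted degree)}

\begin{theo}\label{lang}
Grade $K[x_1,\dots,x_n]$ by positive integers $a_1,\dots,a_n$. Let $f_1,\dots,f_r$ be homogeneous of positive degrees $d_1,\dots,d_r$. If $\sum d_j<\sum a_i$, then the $f_j$ have a non-trivial common zero in $K^n$.
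\end{theo}

\begin{preuve}
Suppose that the system is anisotropic, that is, has only the trivial zero. If $K$ is algebraically closed, the system stays anisotropic over $K(t)$, which is $C_1$ by Tsen's theorem. So we may assume that $K\neq\bar K$.

\emph{Step 1: reduction to weights $1$.} For finite multisets $A,B$ of positive integers, write $A\to B$ if there is an anisotropic system with weights $A$ and degrees $B$. This relation is transitive, by composition. Taking disjoint copies with rescaled gradings shows that $A\to B$ implies $AC\to BC$, where $AC$ is the multiset of products. Hence $A^k\to B^k$ for $A=(a_i)$ and $B=(d_j)$.

The multiset $A^k$ has at most $(k+1)^n$ distinct values. For large $k$, some value $a$ therefore occurs $n'$ times with
$$n'a\geq\frac{(\sum a_i)^k}{(k+1)^n}>\Bigl(\sum d_j\Bigr)^k.$$
Set all variables of other weights to zero. This leaves an anisotropic system of ordinary forms in $n'$ variables whose degrees have sum less than $n'$. So we may assume that all $a_i=1$. Put $\theta=\sum d_j/n<1$.

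\emph{Step 2: choice of extensions.} We choose degrees $e=e_1,\dots,e_s\geq2$ of finite extensions of $K$, and an integer $m\geq1$, with $\gcd(m,e_1,\dots,e_s)=1$.
\begin{enumerate}
\item[(a)] If $K$ has an extension whose degree $e>1$ is a power of a prime $p$, take $s=1$ and let $m$ be the prime-to-$p$ part of $\prod d_j$.
\item[(b)] Otherwise $K$ is perfect. Let the $e_i$ be the indices of the Sylow subgroups in the group of a non-trivial finite Galois extension, and take $m=\prod d_j$.
\end{enumerate}

\emph{Step 3: three inequalities.} Let $u(D)$ be the largest number of variables of an anisotropic form of degree $D$. Then $1\leq u(D)\leq D$. Substitution in a norm form gives $u(e_iD)\geq e_iu(D)$, and taking powers gives $u(hD)\geq u(D)$ for all $h\geq1$. Hence the non-increasing limit
$$g(D)=\lim_{t\to\infty}\frac{e^tD}{u(e^tD)}\geq1$$
exists and satisfies $g(eD)=g(D)$, $g(e_iD)\leq g(D)$ and $g(hD)\leq hg(D)$. Put $g^*(D)=\max_{D'\leq D}g(D')$ for real $D\geq1$.

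A product of anisotropic forms in the same variables is anisotropic. Thus
\begin{equation}\label{sum}
g(D)\leq\max_i\frac{D}{D_i}\,g(D_i)\qquad\text{if }D=D_0+\dots+D_s,\ D_i\geq1.
\end{equation}

Now let $D$ be divisible by every $d_j$. Fix $t$ and put $u_j=u(e^tD/d_j)$. For large $\tau$, take $q=\lfloor(e^\tau-r)/\sum_ju_j^{-1}\rfloor$ copies of the system in disjoint variables. Divide the copies of $f_j$ into $\lceil q/u_j\rceil$ groups of size at most $u_j$, and substitute each group in an anisotropic form of degree $e^tD/d_j$. We get at most $e^\tau$ forms of degree $e^tD$. Substituting these in an anisotropic form of degree $e^\tau$ gives $u(e^{t+\tau}D)\geq nq$. Letting $\tau\to\infty$ and then $t\to\infty$, we obtain
\begin{equation}\label{gain}
g(D)\leq\sum_j\frac{d_j}{n}\,g(D/d_j)\leq\theta\max_jg(D/d_j).
\end{equation}
It follows that for all $k,b\geq1$,
\begin{equation}\label{iter}
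g(m^kb)\leq e\,\theta^kg^*(m^kb).
\end{equation}
In case (b), apply \eqref{gain} $k$ times. In case (a), apply it $k$ times to $e^tm^kb$ with $t$ large. This ends at an integer $p^vD'$ with $v\geq0$ and $D'\mid m^kb$, and $g(p^vD')\leq e\,g(D')$.

\emph{Step 4: conclusion.} Put $c=2s+2$ and fix $k_0$ with $ce\theta^{k_0}<1$. Let $l\geq1$. By B\'ezout's identity, every large $D$ can be written as
$$D=m^{k_0}b_0+e_1^lb_1+\dots+e_s^lb_s$$
with every summand at least $D/c$. By \eqref{sum} and \eqref{iter},
$$g(D)\leq\max\bigl(ce\theta^{k_0}g^*(D),\ c\,g^*(D/2^l)\bigr).$$
When $g(D)=g^*(D)$, the second term must be the larger one. Hence $g^*(D)\leq\max(C_l,\,c\,g^*(D/2^l))$ for all $D\geq2^l$, with $C_l$ a constant. So $g^*(D)=O(D^\varepsilon)$, where $\varepsilon=\log c/(l\log2)$. Choose $l$ with $\theta m^\varepsilon<1$. Then \eqref{iter} gives $g(m^k)\to0$ as $k\to\infty$, which contradicts $g\geq1$.
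\end{preuve}

\begin{cor}\label{twisted}
Let $\Gamma$ permute finitely many variables $z_i$ of positive rational weights $b_i$, and finitely many homogeneous polynomials $\Phi_j\in K_s[z_i]$ of positive degrees $e_j$, preserving weights and degrees. If $\sum e_j<\sum b_i$, the $\Phi_j$ have a non-trivial common zero which is \emph{equivariant}, meaning that $z_{\gamma i}=\gamma(z_i)$.
\end{cor}

\begin{preuve}
By (D), the source and target of the map $(\Phi_j)$ have homogeneous $\Gamma$-fixed bases. In these bases the map has coefficients in $K$. Clear denominators in the weights and apply Theorem~\ref{lang}.
\end{preuve}

\section{Low degree along a subtorus}

\subsection{Definition and a numerical criterion}

Let $\cA$ be a support on $T$. For $u\in N$ and $\mu\in M_\RR$, put
$$\delta_{j,u}(\mu)=\langle\mu,u\rangle-\min_{P_j}\langle\cdot,u\rangle,\qquad
\delta_u(\mu)=\langle\mu,u\rangle-\min_P\langle\cdot,u\rangle.$$
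Then $\delta_{j,u}$ takes non-negative integer values on $A_j$, and $\delta_u(\sum\mu_j)=\sum\delta_{j,u}(\mu_j)$.

A $\Gamma$-stable subspace $U\subseteq N_\QQ$ defines a subtorus $T_U$. Put $J_U=\{j\mid A_j\subseteq U^\perp\}$. The family $(A_j)_{j\in J_U}$ is a support on $T/T_U$, which we denote by $\cA/U$.

\begin{defi}\label{low}
The support $\cA$ has \emph{low degree along $U$} if there are a finite $\Gamma$-stable set $R\subset N$ spanning $U$ and a point $\mu\in P$ such that
\begin{enumerate}
\item[(i)] the elements of $R$ satisfy a linear relation with all coefficients positive;
\item[(ii)] $\delta_u(\mu)<1$ for all $u\in R$.
\end{enumerate}
\end{defi}

\begin{lem}\label{criterion}
Let $U_0\subseteq N_\QQ$ be a $\Gamma$-stable subspace. Suppose that there are non-zero vectors $u_1,\dots,u_k\in N\cap U_0$ and numbers $a_i>0$ with
$$\sum_ia_iu_i=0\qquad\text{and}\qquad-\sum_ia_i\min_P\langle\cdot,u_i\rangle<\sum_ia_i.$$
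Then $\cA$ has low degree along some non-zero $\Gamma$-stable subspace of $U_0$.
\end{lem}

\begin{preuve}
Choose a finite $\Gamma$-stable set $R_0\subset(N\cap U_0)\setminus\{0\}$ containing the $u_i$. Take it so large that the inequalities $\delta_u\geq0$, $u\in R_0$, define the image of $P$ in the dual of $U_0\otimes\RR$. Put
$$\lambda=\sup_{\mu\in M_\RR}\ \min_{u\in R_0}\delta_u(\mu).$$
The function $\sum a_i\delta_{u_i}$ is a constant less than $\sum a_i$, so $0\leq\lambda<1$. The supremum is attained, and by the choice of $R_0$ it is attained at some $\mu\in P$.

By duality in linear programming, there is $b\in\RR_{\geq0}^{R_0}$ with $\sum b_u=1$ such that the affine function $\sum b_u\delta_u$ is identically $\lambda$. By (A), we may take $b$ rational and $\Gamma$-invariant. Let $R=\{u\mid b_u>0\}$. Then $\sum_{u\in R}b_uu=0$, and $\delta_u(\mu)=\lambda<1$ for $u\in R$. So $\cA$ has low degree along the span of $R$.
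\end{preuve}

\subsection{Lifting toric zeros}

\begin{theo}\label{lift}
If $\cA$ has low degree along $U$ and $\cA/U$ is solvable, then $\cA$ is solvable.
\end{theo}

\begin{preuve}
Let $R$ and $\mu$ be as in Definition~\ref{low}. By (A), we may take $\mu$ rational and $\Gamma$-fixed. Let $f\in L(\cA)$, and let $(\bar w,\bar x)$ be a toric zero of $(f_j)_{j\in J_U}$ on $T/T_U$.

By (T), $\bar x$ lifts to some $x\in T(K)$. By (D), there is an equivariant family $\xi_{j,\alpha}\in K_s^*$, $\alpha\in A_j$, with $\xi_{j,\alpha}/\xi_{j,\alpha'}=\chi^{\alpha-\alpha'}(x)$. Replacing $c_{j,\alpha}$ by $c_{j,\alpha}\xi_{j,\alpha}$ translates the system by $x$. So we may assume that $\bar x=1$. Let $W\subseteq N_\RR$ be the affine space of lifts of $\bar w$.

For $w\in W\cap N_\QQ^\Gamma$ and $j\notin J_U$, define polynomials in the variables $(z_u)_{u\in R}$ by
$$\Phi_j^w(z)=\sum_{\alpha\in A_j^w}c_{j,\alpha}\prod_{u\in R}z_u^{\delta_{j,u}(\alpha)}.$$
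They are permuted by $\Gamma$. They have no constant term. Indeed, by (i) a positive combination of the $\delta_{j,u}$, $u\in R$, is constant. If it vanished at one point, then every $\delta_{j,u}$ would vanish on $A_j$, and $j$ would be in $J_U$.

For an equivariant $z\in K_s^R$, put $I(z)=\{u\mid z_u=0\}$. Call a pair $(w,z)$ \emph{admissible} if
\begin{itemize}
\item $\Phi_j^w(z)=0$ for all $j\notin J_U$, and
\item some $\nu\in P^w$ satisfies $\delta_u(\nu)<1$ for all $u\in I(z)$.
\end{itemize}

\emph{There is an admissible pair.} Let $Q$ be the polytope of points of $P$ that agree with $\mu$ on $U$. The elements of $W$ differ by constants on $Q$, so they attain their minimum on the same face of $Q$. By (A), this face contains a $\Gamma$-fixed rational point $\nu$. By Lagrange multipliers for linear programs, $\nu\in P^w$ for some $w\in W$. These $w$ form a $\Gamma$-stable rational polyhedron, so we may take $w\in N_\QQ^\Gamma$. Since $\delta_u(\nu)=\delta_u(\mu)<1$ for $u\in R$, the pair $(w,0)$ is admissible.

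\emph{If $(w,z)$ is admissible and $I=I(z)\neq\emptyset$, then $I$ can be made smaller.} Put
$$\lambda=\min_{\nu\in P^w}\ \max_{u\in I}\delta_u(\nu)<1,$$
and let $\nu_0$ attain this minimum. By the minimax theorem there is $b\in\RR_{\geq0}^I$ with
$$\sum_ub_u=1\qquad\text{and}\qquad\min_{P^w}\sum_ub_u\delta_u=\lambda.$$
By (A), take $b$ rational and $\Gamma$-invariant, and extend it by zero to $R$. Let $v=\sum b_uu\in U^\Gamma$, and let $w'=w+\varepsilon v$ with $\varepsilon>0$ small and rational. Then $w'\in W\cap N_\QQ^\Gamma$, and $A_j^{w'}$ is the subset of $A_j^w$ where $v$ is minimal. Since $\sum b_u\delta_u(\nu_0)\leq\lambda$, we have $\nu_0\in P^{w'}$.

Give $z_u$ the weight $b_u$. Then $\Phi_j^{w'}$ is the homogeneous part of $\Phi_j^w$ of degree
$$e_j=\min_{A_j^w}\sum_ub_u\delta_{j,u},\qquad\text{and}\qquad\sum_je_j=\lambda<1=\sum_ub_u.$$
Keep the present values of the $z_u$ with $b_u=0$. Regard the other coordinates, which are now zero, as unknowns. If $e_j=0$, then $\Phi_j^{w'}$ does not involve the unknowns and equals $\Phi_j^w(z)=0$. Corollary~\ref{twisted} gives a non-trivial equivariant solution of the remaining equations $\Phi_j^{w'}=0$. We obtain a vector $z'$ with $I(z')\subsetneq I$. The pair $(w',z')$ is admissible, as the point $\nu_0$ shows.

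\emph{Conclusion.} After finitely many steps we reach an admissible pair $(w,z)$ with all $z_u\neq0$. Put $y=\prod_{u\in R}u(z_u)\in T_U(K)$. For $j\notin J_U$, the equation $\Phi_j^w(z)=0$ says that $f_j^w(y)=0$. For $j\in J_U$, we have $f_j^w(y)=0$ because $(w,y)$ maps to $(\bar w,1)$. So $(w,y)$ is a toric zero of $f$.
\end{preuve}

\begin{ex}
Let $n\geq3$ and let $M$ be the lattice of integer $n\times n$ matrices with zero row and column sums. Let $\Gamma$ permute rows and columns, and suppose that it is transitive on the entries. Let $X$ be the toric variety of the polytope $B$ of doubly stochastic matrices. It is not simplicial. Moreover $N^\Gamma=0$, so no boundary stratum is defined over $K$.

Take hypersurfaces with polytopes $d_1B,\dots,d_rB$, where $d_j\geq1$ and $d=\sum d_j<n$. The $n^2$ coordinate functions $u$ span $N_\QQ$ and have sum zero. At the centre of $P$, each $\delta_u$ equals $d/n$. Theorem~\ref{lift} with $U=N_\QQ$ shows that the hypersurfaces have a common $K$-point, which lies in the open torus.
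\end{ex}

\section{Relation to rational connectedness}

Let $Y$ be an irreducible scheme of finite type over an algebraically closed field. A \emph{very free curve} is a morphism $\varphi$ from $\PP^1$ to the smooth locus of $Y$ such that $\varphi^*T_Y$ is ample. We count the zero bundle as ample. The deformations of $\varphi$ join two general points of $Y$, and a general one avoids any given closed subset of codimension at least $2$. A smooth proper variety is separably rationally connected if and only if it has a very free curve. See \cite[II.3 and IV.3.7]{Kol}.

\subsection{Generic systems}\label{generic}

Let $\cA$ be a support on $T$ and $L\to L(\cA)$ a surjection of finite-dimensional $K$-vector spaces. Let $F=K(L)$, and let $Y^\circ\subseteq T_F$ be the zero scheme of the generic system $f$. The universal zero scheme is a vector bundle over $T$, so $Y^\circ$ is empty or irreducible over $F$.

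Let $X'$ be a smooth complete toric variety under $T_{\bar F}$ whose fan refines the normal fans of the $P_j$. The fan need not be $\Gamma$-stable. The monomials of $A_j$ generate a line bundle $\mathcal L_j$ on $X'$, and $f_j$ is a section of it. Let $Y'\subseteq X'$ be the common zero scheme of these sections.

Over each orbit $O$ of $X'$, the universal zero scheme is again a vector bundle, of codimension $|J|$ in $O\times L$. Hence $Y'\cap O$ is empty or has pure codimension $|J|$ in $O$. It follows that $Y'$ is a local complete intersection of codimension $|J|$ and that $Y^\circ_{\bar F}$ is dense in it. It also follows that every component of $Y'\cap D_\rho$ meets the open orbit of $D_\rho$.

\begin{prop}\label{gen}
If $Y'$ is integral and has a very free curve, then $\cA$ is solvable.
\end{prop}

\begin{preuve}
Let $M_0\subseteq M$ be the group of characters that are constant on $Y^\circ_{\bar F}$. It is saturated. It is $\Gamma$-stable because $\operatorname{Aut}(\bar F/F)$ surjects onto $\Gamma$. Put $U_0=M_0^\perp$. We prove by descending induction on $\dim U$ that $\cA/U$ is solvable for every $\Gamma$-stable $U\subseteq U_0$. The case $U=0$ is the proposition.

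\emph{The case $U=U_0$.} The geometrically integral scheme $Y^\circ$ maps to a single point $x$ of $(T/T_{U_0})_F$. This point is $F$-rational and is a zero of the $f_j$, $j\in J_{U_0}$. View $x$ as a rational map on $L$. Given $\ell\in L$, choose $\ell(t)\in L\otimes K[t]$ with $\ell(0)=\ell$ and with generic point in the domain of $x$. This is possible because $K[t]$ is infinite. We get a zero $x(t)$ over $K(t)$.

The orders at $t=0$ of the $\chi^m(x(t))$, $m\in M_0$, define a $\Gamma$-fixed cocharacter $w$. Their leading coefficients define a $K$-point $x_0$ of $T/T_{U_0}$. The terms of lowest possible order in the equations show that $(w,x_0)$ is a toric zero of the system given by $\ell$.

\emph{Two facts about the curve.} Choose a very free curve $\varphi$ in $Y'$ that meets the torus. Put $a_\rho=\deg\varphi^*\cO(D_\rho)\geq0$ and $d_j=\deg\varphi^*\mathcal L_j\geq0$. Then
\begin{equation}\label{rel}
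\sum_\rho a_\rho u_\rho=0,\qquad d_j=-\sum_\rho a_\rho\min_{P_j}\langle\cdot,u_\rho\rangle.
\end{equation}
\begin{enumerate}
\item[(a)] If $a_\rho>0$, then $u_\rho\in U_0$. Indeed, $Y'$ meets the open orbit of $D_\rho$. A character $m$ with $\langle m,u_\rho\rangle>0$ vanishes there, so it is not in $M_0$.
\item[(b)] If $d_j=0$, then $j\in J_{U_0}$. Indeed, the morphism defined by the monomials of $A_j$ contracts every deformation of $\varphi$, so it is constant on $Y'$.
\end{enumerate}

\emph{The case $U\subsetneq U_0$.} Let $E=\varphi^*T_{X'}$. The differentials of the $f_j$ give an exact sequence
$$0\longrightarrow\varphi^*T_{Y'}\longrightarrow E\longrightarrow\bigoplus_{j\in J}\cO(d_j)\longrightarrow0.$$
Let $E_1$ be the kernel of $E\to\bigoplus_{j\in J_U}\cO(d_j)$. It is an extension of $\bigoplus_{j\notin J_U}\cO(d_j)$ by $\varphi^*T_{Y'}$. Since $J_{U_0}\subseteq J_U$, it is ample by (b).

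Let $E_0\subseteq E$ be the saturation of the image of $\operatorname{Lie}(T_U)\otimes\cO$. The $f_j$ with $j\in J_U$ are semi-invariant under $T_U$, so $E_0\subseteq E_1$. Suppose that $E_0=E_1$. Then the image in $T/T_U$ of a general point of the curve is an isolated zero of these $f_j$. The irreducible scheme $Y^\circ_{\bar F}$ therefore maps to this point, and $U\supseteq U_0$. This is excluded. So $E_1/E_0$ is a non-zero ample bundle, and
$$\sum_{j\in J_U}d_j=\deg E/E_1<\deg E/E_0.$$

Let $m_1,\dots,m_q$ be a basis of $M\cap U^\perp$, and put $\omega=d\log\chi^{m_1}\wedge\dots\wedge d\log\chi^{m_q}$. The $m_i$ are part of a basis of $M$, so in any characteristic $\omega$ vanishes nowhere on the torus. It has at most simple poles, and only along the $D_\rho$ with $u_\rho\notin U$. Along the curve it is a non-zero rational section of the line subbundle $\det(E/E_0)^\vee$ of $\bigwedge^qE^\vee$. This bounds $\deg E/E_0$, and we get
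\begin{equation}\label{ineq}
\sum_{j\in J_U}d_j<\sum_{u_\rho\notin U}a_\rho.
\end{equation}

Consider the images in $N_\QQ/U$ of the $u_\rho\notin U$ with $a_\rho>0$. By (a), \eqref{rel} and \eqref{ineq}, they satisfy the hypotheses of Lemma~\ref{criterion} for the support $\cA/U$ and the subspace $U_0/U$. Hence $\cA/U$ has low degree along $U_1/U$ for some $\Gamma$-stable $U_1$ with $U\subsetneq U_1\subseteq U_0$. By induction $\cA/U_1$ is solvable. By Theorem~\ref{lift}, so is $\cA/U$.
\end{preuve}

\subsection{The main theorem}

\begin{theo}\label{main}
Let $K$ be a $C_1$ field and $X$ a complete toric variety under a $K$-torus. Let $Y\subseteq X$ be a complete intersection in the sense of Definition~\ref{ci}. If $Y_{\bar K}$ is irreducible and has a very free curve in its smooth locus, then $Y(K)\neq\emptyset$.

Moreover, every family $f'_j\in S_{\beta_j}$ with the same degrees and with $\gamma f'_j=f'_{\gamma j}$ defines a subscheme of $X$ that has a $K$-point.
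\end{theo}

\begin{preuve}
Let $L$ be the $K$-vector space of these families, let $F=K(L)$, and let $\cY\subseteq X\times L$ be the universal zero scheme. Its fibre over $f$ is $Y$.

The Koszul sequence of Definition~\ref{ci} extends to a complex of $L$-flat sheaves on $(X\times L)_{K_s}$, and the cokernel of its last map is $\cO_\cY$. Exactness on the fibre gives $\operatorname{Tor}_1^{\cO_{L,f}}(\cO_\cY,K)=0$. So $\cY\to L$ is flat along $Y$, and smooth along the smooth locus of $Y$. Take the connected component of the smooth locus of $\cY\to L$ that contains the smooth locus of $Y$, and let $W$ be its generic fibre. A very free curve has unobstructed deformations, and ampleness is open. So $W_{\bar F}$ has a very free curve.

We claim that $W$ is geometrically irreducible. Take a finite extension of $F$ over which its geometric components are defined, and a valuation ring $\cO$ of this extension that dominates $\cO_{L,f}$. The closure in $\cY_\cO$ of each component is proper and flat over $\cO$. Its special fibre has dimension $\dim Y$, so it contains the generic point of the irreducible special fibre of $\cY_\cO$. At this point $\cY_\cO$ is smooth over $\cO$, so its local ring is a domain. Hence there is only one component.

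Let $O_\sigma$ be the orbit containing the generic point of $W_{\bar F}$. By the claim, $\sigma$ is $\Gamma$-stable. We apply \ref{generic} to the support $\cA_\sigma$ on $O_\sigma$ and the surjection $L\to L(\cA_\sigma)$, so that $Y^\circ=\cY_F\cap O_\sigma$. We choose $X'$ to dominate the closure of $O_\sigma$ in $X_{\bar F}$.

The scheme $W$ is reduced, open in $\cY_F$, and contained in the closure of $O_\sigma$. So $W\cap O_\sigma$ is a non-empty open subscheme of the irreducible scheme $Y^\circ$. The local complete intersection $Y'$ thus has a dense open subscheme that is smooth and irreducible. Hence $Y'$ is integral.

The map from $Y'$ to the closure of $W_{\bar F}$ is proper and birational. Since $W$ is smooth, it is an isomorphism over the complement in $W_{\bar F}$ of a closed subset of codimension at least $2$. A general deformation of the very free curve avoids this subset, and so lifts to a very free curve in $Y'$. By Proposition~\ref{gen}, $\cA_\sigma$ is solvable. Both assertions now follow from Lemma~\ref{point}.
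\end{preuve}

\section{Varieties whose Cox ring is a complete intersection}

Let $Z$ be a normal projective geometrically integral variety over a perfect field. We say that the Cox ring of $Z_{\bar K}$ is a \emph{complete intersection} if $\Cl(Z_{\bar K})$ is finitely generated and this ring is the quotient of a graded polynomial ring in finitely many variables by a homogeneous regular sequence.

The descent of Cox rings used below is studied in general in \cite{DP}. Galois-stable systems of equations for complete intersections are studied in \cite{Pie2}.

\begin{theo}\label{cox}
Let $K$ be a perfect $C_1$ field, and suppose that the Cox ring of $Z_{\bar K}$ is a complete intersection. Let $Y$ be $Z$ or an effective Weil divisor on $Z$. If $Y_{\bar K}$ is irreducible and has a very free curve in its smooth locus, then $Y(K)\neq\emptyset$.
\end{theo}

\begin{preuve}
We may assume that $\dim Z>0$. Let $\Lambda$ be the free abelian group on a finite $\Gamma$-stable set of prime divisors that generates $C=\Cl(Z_{\bar K})$. Let $\Lambda_0\subseteq\Lambda$ be the subgroup of principal divisors. The rational functions with divisor in $\Lambda_0$ form an extension of $\Lambda_0$ by $\bar K^*$. Its class lies in $H^1(K,\Hom(\Lambda_0,\GG_m))$, which vanishes by (T). So it has an equivariant section. The Cox ring $R$ is obtained from $\bigoplus_{D\in\Lambda}H^0(Z_{\bar K},\cO(D))$ by identifying the pieces of linearly equivalent degrees through this section. Thus $\Gamma$ acts semilinearly on $R$.

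Let $\theta\in C$ be the class of an ample divisor defined over $K$. Intersection with $\theta^{\dim Z-1}$ gives $R$ a positive grading. By (D), choose a finite $\Gamma$-stable family of $C$-homogeneous generators of positive degree, and list each of them twice. This gives an equivariant surjection $S=\bar K[x_i,\ i\in I]\to R$.

The variety $\Proj\bigoplus_kS_{k\theta}$ descends to a projective toric $K$-variety $X$. Its character lattice is $M=\ker(\ZZ^I\to C)$, and its polytope is
$$\Bigl\{a\in\RR_{\geq0}^I\ \Big|\ \sum a_i\deg x_i=\theta\text{ in }C_\RR\Bigr\}.$$
The degrees of the $x_i$ generate $C$, and $\theta$ is interior to the cone they span. Since every generator is repeated, both facts remain true when any one variable is omitted. Hence the coordinates $a_i$ are primitive on $M$ and define distinct facets. So $S$, with its grading by $C$, is the homogeneous coordinate ring of $X_{\bar K}$.

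Now $Z_{\bar K}=\Proj\bigoplus_kR_{k\theta}$, and an effective Weil divisor on it is defined by one homogeneous non-zero-divisor of $R$. So $Y_{\bar K}$ is defined in $X_{\bar K}$ by a $\Gamma$-stable homogeneous ideal $\mathfrak a$ such that $S/\mathfrak a$ is a complete intersection. This property does not depend on the presentation, so every minimal homogeneous system of generators of $\mathfrak a$ is a regular sequence. By (D), applied to the graded pieces of $\mathfrak a$ and of $\mathfrak a/(x_i)_{i\in I}\,\mathfrak a$, there is such a system that is permuted by $\Gamma$. Theorem~\ref{main} applies.
\end{preuve}

\begin{cor}
Let $K$ be a $C_1$ field of characteristic zero. Let $Z$ be a normal projective $K$-variety such that $Z_{\bar K}$ is rational and has an effective action of a torus of dimension $\dim Z-1$. Then every smooth rationally connected hypersurface of $Z$ defined over $K$ has a rational point.
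\end{cor}

\begin{preuve}
The Cox ring of $Z_{\bar K}$ is a complete intersection by \cite[Th.~1.3 and \S5]{HS}.
\end{preuve}

\section{Quotients by reductive groups}

In this section $K$ has characteristic zero.

\subsection{Rational singularities give low degree}

We use Musta\c t\u a's theorem \cite[Th.~0.1]{Mus}: over an algebraically closed field of characteristic zero, all jet schemes of an irreducible local complete intersection with rational singularities are irreducible. If the variety has dimension $k$, the scheme of $m$-jets then has dimension $(m+1)k$.

\begin{lem}\label{jets}
Grade $K[z_1,\dots,z_n]$ by integers $a_i$ of any sign. Let $f_1,\dots,f_c$ be homogeneous of degrees $d_j$ and vanish at the origin. Suppose that near the origin their zero scheme $Z'$ has codimension $c$ and rational singularities. Then either
$$\sum_{d_j>0}d_j<\sum_{a_i>0}a_i,$$
or every $z_i$ with $a_i>0$ vanishes on a neighbourhood of the origin in $Z'$.
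\end{lem}

\begin{preuve}
Work over $\bar K$, and replace $Z'$ by an irreducible neighbourhood of the origin with rational singularities. Let $m$ exceed all $a_i$ and $d_j$. Consider the $m$-jets of affine space on which $z_i$ has order at least $a_i$ whenever $a_i>0$. They form a linear space of dimension $(m+1)n-\sum_{a_i>0}a_i$. On such a jet, $f_j$ has order at least $d_j$. So the jets of $Z'$ are cut out in this space, near the zero jet, by $(m+1)c-\sum_{d_j>0}d_j$ equations.

If the inequality fails, we obtain a closed subset of dimension at least $(m+1)(n-c)$ in the scheme of $m$-jets of $Z'$. By irreducibility it contains every jet. In particular the $z_i$ with $a_i>0$ vanish on $Z'$.
\end{preuve}

\subsection{Semistable rational points}

Let $G$ be a connected reductive $K$-group, and let $V_0,V_1$ be representations of $G$ over $K$. Let $Z$ be a closed $G$-stable subscheme of $V_0\times\PP(V_1)$, where $\PP(V_1)$ is the space of lines. Every $G$-variety that is projective over an affine variety and has an ample linearization is of this form, after passing to a power of the linearization. The case $\dim V_1=1$ is that of an affine variety with a character.

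A point $p=(v_0,[v_1])$ is \emph{unstable} if the closure of the orbit of $(v_0,v_1)$ meets $V_0\times\{0\}$. The other points form the semistable locus $Z^{ss}$, which maps onto the GIT quotient $Z\git G$.

Let $\Lambda(p)$ be the set of cocharacters $\lambda$ of $G_{\bar K}$ for which $\lim_{t\to0}\lambda(t)v_0$ exists. Let $\mu(p,\lambda)$ be the smallest weight of $\lambda$ that occurs in $v_1$. Fix a length $\|\cdot\|$ on cocharacters that is invariant under conjugation and under $\Gamma$, and is given on each maximal torus by an integral scalar product. Kempf \cite[Th.~3.4 and 4.2]{Kem} proves the following.
\begin{itemize}
\item The point $p$ is unstable if and only if $\mu(p,\lambda)>0$ for some $\lambda\in\Lambda(p)$.
\item In that case $\mu(p,\lambda)/\|\lambda\|$ attains a maximum $m(p)$ on $\Lambda(p)\setminus\{0\}$. If $\lambda$ attains it, so do its conjugates under the associated parabolic subgroup $P(\lambda)$.
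\item If $p$ is a $K$-point, the maximum is attained at a cocharacter defined over $K$.
\end{itemize}
The function $m$ takes finitely many values. Indeed, $m(p)$ is determined by the sets of weights of a fixed maximal torus that occur in a suitable translate of $(v_0,v_1)$.

\begin{theo}\label{git}
Let $K$ be a $C_1$ field of characteristic zero. Suppose that the unstable locus is nowhere dense in $Z$, and that $Z$ is a local complete intersection with rational singularities at every unstable point. If $Z(K)\neq\emptyset$, then $Z^{ss}(K)\neq\emptyset$. In particular $Z\git G$ has a $K$-point.
\end{theo}

\begin{preuve}
Suppose that all $K$-points are unstable. Choose $p\in Z(K)$ with $m=m(p)$ minimal, and a cocharacter $\lambda$ over $K$ that attains $m(p)$. Let $p_0=\lim_{t\to0}\lambda(t)p\in Z(K)$. It is fixed by $\lambda$, and $\mu(p_0,\lambda)=\mu(p,\lambda)>0$. Let $U^-$ be the unipotent radical of $P(-\lambda)$, and put $O=U^-p_0$.

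\emph{Step 1: there is $y\in Z(K)$, not in $O$, with $\lim_{t\to\infty}\lambda(t)y=p_0$.} Choose a $K$-linear form on $V_1$ that is an eigenvector of $\lambda$ and does not vanish at $p_0$. Its non-vanishing defines an affine chart of $V_0\times\PP(V_1)$. With origin $p_0$, this chart is a linear representation of $\GG_m$. The orbit $O$ is smooth and $\lambda$-stable. Let $H$ be a $\lambda$-stable linear complement to $T_{p_0}O$ in the chart, and put $Z'=Z\cap H$.

Choose a smooth subvariety $B\subseteq U^-$ through the identity such that $B\to O$ is \'etale there. The action map $B\times H\to V_0\times\PP(V_1)$ is \'etale at $(1,p_0)$, and the preimage of $Z$ is $B\times Z'$. So $Z'$ is a local complete intersection with rational singularities at $p_0$.

Say that a function $h$ on $H$ has degree $a$ if $h(\lambda(t)q)=t^{-a}h(q)$. Choose homogeneous linear coordinates $z_i$ on $H$, of degrees $a_i$. In the ideal of $Z'$, choose homogeneous polynomials $f_1,\dots,f_c$, of degrees $d_j$, that generate it minimally at $p_0$. They form a regular sequence at $p_0$, and they define $Z'$ on a $\lambda$-stable open neighbourhood $H^\circ$ of $p_0$.

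Suppose that the $z_i$ with $a_i>0$ vanish on $Z'$ near $p_0$. For $q\in Z'$ near $p_0$, the limit $\lim_{t\to0}\lambda(t)q$ then exists in the chart. So $\lambda\in\Lambda(q)$ and $\mu(q,\lambda)=\mu(p_0,\lambda)>0$. Translating by $B$, we find a neighbourhood of $p_0$ in $Z$ that consists of unstable points. This is excluded.

By Lemma~\ref{jets}, we therefore have $\sum_{d_j>0}d_j<\sum_{a_i>0}a_i$. Set $z_i=0$ for $a_i\leq0$. The $f_j$ with $d_j\leq0$ then vanish identically. By Theorem~\ref{lang}, the others have a common zero $y\neq p_0$ over $K$. We have $\lambda(t)y\to p_0$ as $t\to\infty$, so $y\in H^\circ$ and $y\in Z(K)$. Finally, $O\cap H$ is $\lambda$-stable and has $p_0$ as an isolated point, so $y\notin O$.

\emph{Step 2: an inequality at $p_0$.} Let $\nu\in\Lambda(p_0)$ commute with $\lambda$. For large integers $k$ we have $k\lambda+\nu\in\Lambda(p)$, and
$$k\mu(p,\lambda)+\mu(p_0,\nu)=\mu(p,k\lambda+\nu)\leq m\|k\lambda+\nu\|.$$
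Since $\mu(p,\lambda)=m\|\lambda\|$, letting $k\to\infty$ gives
\begin{equation}\label{cs}
\mu(p_0,\nu)\leq m\,\frac{(\lambda,\nu)}{\|\lambda\|}\leq m\|\nu\|.
\end{equation}

\emph{Step 3: contradiction.} By assumption $y$ is unstable and $m(y)\geq m$. Work over $\bar K$, and let $\nu$ attain $m(y)$. The parabolic subgroups $P(\nu)$ and $P(-\lambda)$ contain a common maximal torus. After conjugating $\nu$ in $P(\nu)$, we may assume that it lies in this torus. Some $u\in U^-$ conjugates the torus into the centralizer of $\lambda$. Put $q=uy$ and replace $\nu$ by $u\nu u^{-1}$. Then $\nu$ commutes with $\lambda$, and
$$\nu\in\Lambda(q),\qquad\mu(q,\nu)\geq m\|\nu\|,\qquad\lim_{t\to\infty}\lambda(t)q=p_0.$$

The last condition says that vectors representing $q$ are obtained from vectors representing $p_0$ by adding components of strictly smaller $\lambda$-weight. Hence $\nu\in\Lambda(p_0)$ and $\mu(p_0,\nu)\geq\mu(q,\nu)\geq m\|\nu\|$. By \eqref{cs}, equality holds throughout and $\nu$ is a positive multiple of $\lambda$. So $\lambda\in\Lambda(q)$ and $\mu(q,\lambda)=\mu(p_0,\lambda)$. The added components must then vanish. Thus $q=p_0$ and $y\in O$, which contradicts Step 1.
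\end{preuve}

\begin{cor}\label{cone}
Let $V$ be a representation of $G$, and let $Z\subseteq V$ be a $G$-stable irreducible complete intersection with rational singularities that contains the origin. For every character $\theta$ of $G$ defined over $K$, the quotient $Z\git_\theta G$ is empty or has a $K$-point.
\end{cor}

\begin{preuve}
The origin is a $K$-point. If the quotient is not empty, the unstable locus is a proper closed subset of $Z$.
\end{preuve}

\begin{remark}\label{limit}
By \cite[Th.~1.3]{Pie}, the $C_1$ conjecture in characteristic zero reduces to terminal Fano varieties. Such a variety is the quotient by $\GG_m$ of its anticanonical cone, which is Gorenstein with rational singularities. So the conjecture in characteristic zero would follow from Corollary~\ref{cone} with ``Gorenstein'' in place of ``complete intersection''. We cannot prove this.

Nor can we replace the hypothesis on singularities by rational connectedness of the quotient, as Theorem~\ref{main} does for tori. A smooth quartic section of the Grassmannian $\operatorname{Gr}(2,5)$ is Fano. Its equation on the space of $2\times5$ matrices has multiplicity $4$ along the locus of rank one, which has codimension $4$, so the singularities there are not rational. We do not know whether such a variety has a point over every $C_1$ field.
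\end{remark}

\begin{thebibliography}{GHS03}
\bibitem[Ax65]{Ax} J. Ax, A field of cohomological dimension 1 which is not $C_1$, \emph{Bull. Amer. Math. Soc.} 71 (1965), 717.
\bibitem[Bat23]{Bat} V. Batyrev, Projecting lattice polytopes according to the Minimal Model Program, arXiv:2307.16306.
\bibitem[CLS11]{CLS} D. Cox, J. Little, H. Schenck, \emph{Toric varieties}, Amer. Math. Soc., 2011.
\bibitem[CT87]{CT87} J.-L. Colliot-Th\'el\`ene, Arithm\'etique des vari\'et\'es rationnelles et probl\`emes birationnels, \emph{Proc. ICM Berkeley 1986}, Amer. Math. Soc., 1987, 641--653.
\bibitem[CT11]{CT11} J.-L. Colliot-Th\'el\`ene, Vari\'et\'es presque rationnelles, leurs points rationnels et leurs d\'eg\'en\'erescences, \emph{Lecture Notes in Math.} 2009, Springer, 2011, 1--44.
\bibitem[dJS03]{dJS} A. J. de Jong, J. Starr, Every rationally connected variety over the function field of a curve has a rational point, \emph{Amer. J. Math.} 125 (2003), 567--580.
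\bibitem[DP19]{DP} U. Derenthal, M. Pieropan, Cox rings over nonclosed fields, \emph{J. London Math. Soc.} 99 (2019), 447--476.
\bibitem[Esn03]{Esn} H. Esnault, Varieties over a finite field with trivial Chow group of 0-cycles have a rational point, \emph{Invent. Math.} 151 (2003), 187--191.
\bibitem[GHS03]{GHS} T. Graber, J. Harris, J. Starr, Families of rationally connected varieties, \emph{J. Amer. Math. Soc.} 16 (2003), 57--67.
\bibitem[Gui14]{Gui} R. Guilbot, Low degree hypersurfaces of projective toric varieties defined over a $C_1$ field have a rational point, arXiv:1407.6945.
\bibitem[HS10]{HS} J. Hausen, H. S\"u\ss, The Cox ring of an algebraic variety with torus action, \emph{Adv. Math.} 225 (2010), 977--1012.
\bibitem[Kem78]{Kem} G. Kempf, Instability in invariant theory, \emph{Ann. of Math.} 108 (1978), 299--316.
\bibitem[Kir84]{Kir} F. Kirwan, \emph{Cohomology of quotients in symplectic and algebraic geometry}, Princeton Univ. Press, 1984.
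\bibitem[Kol96]{Kol} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.
\bibitem[Lan52]{Lang} S. Lang, On quasi algebraic closure, \emph{Ann. of Math.} 55 (1952), 373--390.
\bibitem[Mus01]{Mus} M. Musta\c t\u a, Jet schemes of locally complete intersection canonical singularities, \emph{Invent. Math.} 145 (2001), 397--424.
\bibitem[Nag57]{Nag} M. Nagata, Note on a paper of Lang concerning quasi algebraic closure, \emph{Mem. Coll. Sci. Univ. Kyoto Ser. A} 30 (1957), 237--241.
\bibitem[Nes84]{Ness} L. Ness, A stratification of the null cone via the moment map, \emph{Amer. J. Math.} 106 (1984), 1281--1329.
\bibitem[Pie19]{Pie2} M. Pieropan, On Galois descent of complete intersections, arXiv:1905.00227.
\bibitem[Pie22]{Pie} M. Pieropan, On rationally connected varieties over $C_1$ fields of characteristic 0, \emph{Algebra Number Theory} 16 (2022), 1811--1844.
\bibitem[Ser79]{Ser} J.-P. Serre, \emph{Local fields}, Springer, 1979.
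\bibitem[Wu26]{Wu} P. Wu, Approximation of sections over real curves, arXiv:2611.41331.
\end{thebibliography}

\end{document}
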